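\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathsf{h}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\kh}{\widehat{\mathsf{k}}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
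\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\Large The limits of thermal quantum random walks}\\[1ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
A necessary and sufficient condition is found for the convergence, in
completely bounded norm, of quantum random walks whose particles are
in any normal state on any von~Neumann algebra. Thermalisation is
shown to follow from convergence alone, and the exact order of the
error is obtained. For unitary walks, all unitary limits in the strong
operator topology are classified, with no boundedness assumption on
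their generators: for a faithful state, they are precisely the
strongly continuous cocycles in the associated quasifree algebra.
\end{abstract}

{\footnotesize\textit{Key words:} quantum random walk; thermalisation;
repeated interactions; quantum stochastic cocycle; quasifree noise.

\textit{MSC 2020:} 81S25 (primary); 46L07, 46L53, 47D06 (secondary).\par}

\section{Introduction}

In the repeated-interactions model, a quantum system meets a sequence
of identically prepared particles, each for a time $\tau$. If the
particles are in a vector state and the interaction is suitably scaled
then the resulting quantum random walk converges, as $\tau\to0$, to
the solution of a quantum stochastic differential equation
\cite{AtP06,Bel10a}. For particles in a Gibbs state, Attal and Joye
\cite{AtJ07} found that the gauge integrals are missing from this
equation. The main theorem of Belton's paper \cite{Bel10b} establishes
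this \emph{thermalisation} for every faithful normal state $\rho$ on
$B(\KK)$. Its hypothesis on the walk generators $\Phi_n$, with step
sizes $\tau_n$, is the convergence of
\begin{equation}\label{eq:belton}
\bigl(\tau_n^{-1}\delta+\tau_n^{-1/2}(I-\delta)\bigr)\circ\Phi_n',
\qquad\text{where }\Phi_n'(a):=\Phi_n(a)-a\ot I
\end{equation}
and $\delta$ is the ampliation of a $\rho$-preserving conditional
expectation. The theorem was extended to all normal states on $B(\KK)$
in \cite{Bel14}, and the limit noise was shown in \cite{BGLZ19} to be
quasifree for a class of bounded Hamiltonians. These results give
sufficient conditions only. They do not say which walks converge,
whether every limit is thermalised, or which processes occur as limits.

These questions are taken up below, for any normal state on any
von~Neumann algebra. Theorem~\ref{thm:main} characterises convergence
in completely bounded norm. For a faithful state with GNS vector
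$\omega$, it says that the walks converge, on a total set of
exponential vectors, \emph{if and only if}
\begin{equation}\label{eq:two}
\tau_n^{-1}E^\omega\Phi_n'(\cdot)E_\omega\qquad\text{and}\qquad
\tau_n^{-1/2}\Phi_n'(\cdot)E_\omega
\end{equation}
converge. These are conditions on a mean and in mean square; no
conditional expectation is needed, and $\|\Phi_n'\|$ need not tend to
zero. Nothing is assumed about the limit, which is necessarily a
cocycle without gauge terms. The error is bounded above and below by
multiples of $\sqrt{\tau_n}$ plus the error in the generator.

For unitary walks the natural topology is the strong one, in which
limits may have unbounded generators and need not be given by a
differential equation. Thermalisation then takes the form of
commutation with certain Weyl operators. Theorem~\ref{thm:class} shows
that this is the only constraint on the limit cocycle, if the state is
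faithful or the initial space is infinite dimensional, and finds the
one further constraint in the remaining case. This classification is
for unitary walks; the range of limits of general mapping walks is not
determined here.

The framework is that of \cite{Bel10a,Bel10b}, and our upper estimate
is a quantitative form of the chaos-expansion method used in
\cite{Bel10a}; for other approaches to sufficiency, see
\cite{BGL18,DaL15}. The closest earlier equivalence is that of Bouten
and van Handel \cite[Theorem~1]{BvH08}, who characterised strong
convergence of unitary walks to a given cocycle, with
finite-dimensional noise, by means of the Trotter--Kato theorem.
Proposition~\ref{prp:crit} adapts their method, and
Lemma~\ref{lem:struct} refines results of Lindsay and Wills
\cite{LiW07}.

Section~\ref{sec:prelim} sets up walks and cocycles in terms of their
columns. Section~\ref{sec:thermal} contains the convergence theorem and
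Section~\ref{sec:unitary} the classification. Section~\ref{sec:egs}
gives examples which lie outside the scope of \cite{Bel10b,Bel14}.

\subsection{Conventions and notation}

Inner products are linear on the right. Throughout, $\V\subseteq B(\h)$
is a concrete operator space, $E_x:u\mapsto u\ot x$ and
$E^x:=E_x^*$. Ampliations are often suppressed. Algebraic and
von~Neumann tensor products are written $\odot$ and $\vt$. Step
functions have compact support, and $c^t:=1_{[0,t[}\,c$ for a vector
$c$. Step sizes satisfy $0<\tau_n\leq1$ and $\tau_n\to0$. Unless stated
otherwise, maps on $\V$ carry the completely bounded norm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Column maps}

\begin{defn}
For a Hilbert space $\HH$, let $\CC(\HH)$ be the Banach space of
completely bounded maps $\theta:\V\to B(\h;\h\ot\HH)$ such that
$E^x\theta(a)\in\V$ for all $x\in\HH$ and $a\in\V$. An example is
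$\iota_x:a\mapsto E_xa$. The space $\CC(\C)$ is a Banach algebra under
composition, with unit $1$. If $\theta\in\CC(\HH)$ and
$\theta'\in\CC(\HH')$ then composing $\theta'$ with the matrix-space
lifting of $\theta$ \cite{LiW01} gives
$\theta\bullet\theta'\in\CC(\HH\ot\HH')$, such that
\[
E^{x\ot x'}(\theta\bullet\theta')=(E^x\theta)\circ(E^{x'}\theta')
\qquad\text{and}\qquad
\|\theta\bullet\theta'\|\leq\|\theta\|\,\|\theta'\|.
\]
\end{defn}

\subsection{Quantum random walks}

Let $\kh=\C\omega\oplus\kk$, where $\omega$ is a unit vector, let
$\Delta$ be the projection onto $\kk$ and let $\wh c:=\omega+c$ for
$c\in\kk$. Let $\F$ be the Boson Fock space over $L^2(\R_+;\kk)$, with
exponential vectors $\eps(f)$ and vacuum $\Omega:=\eps(0)$.

Given $\tau>0$, the \emph{cells} are the intervals
$I_j:=[j\tau,(j+1)\tau[$, and $f_\tau$ is obtained by averaging $f$
over each cell. The co-isometry $D_\tau:\F\to\bigotimes_{j\geq0}\kh$ is
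such that
$D_\tau\eps(f)=\bigotimes_j\bigl(\omega+\sqrt\tau f_\tau(j\tau)\bigr)$,
and $D_\tau^*D_\tau\to I$ strongly as $\tau\to0$ \cite{Bel10a}.

\begin{defn}
A \emph{walk generator} is a completely bounded map
$\Phi:\V\to B(\h\ot\kh)$ whose columns $\Phi_x:=\Phi(\cdot)E_x$ lie in
$\CC(\kh)$ for all $x\in\kh$. Its iterates satisfy
$\Phi^{(m)}(\cdot)E_{x_1\ot\cdots\ot x_m}=
\Phi_{x_1}\bullet\cdots\bullet\Phi_{x_m}$. The \emph{embedded walk} is
\[
K_t^{\Phi,\tau}(a):=D_\tau^*\bigl(\Phi^{(m)}(a)\ot I\bigr)D_\tau
\qquad(t\in I_m),
\]
and the \emph{scaled generator} is $\phi:=\Xi_\tau\Phi'(\cdot)\Xi_\tau$,
where $\Xi_\tau:=\tau^{-1/2}(I-\Delta)+\Delta$ and
$\Phi'(a):=\Phi(a)-a\ot I$. Thus
\begin{equation}\label{eq:step}
\Phi_{\omega+\sqrt\tau c}=E_\omega\bigl(1+\tau E^\omega\phi_{\wh c}\bigr)
+\sqrt\tau\bigl(\Delta\phi_{\wh c}+\iota_c\bigr)\qquad(c\in\kk).
\end{equation}
For a sequence $(\Phi_n,\tau_n)$, these objects are denoted by $K^n$
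and $\phi^n$.
\end{defn}

\subsection{QS cocycles}

As in \cite{LiW01,LiS07}, only the columns of a cocycle generator are
required to be completely bounded.

\begin{defn}
A \emph{cocycle generator} is a linear map $\psi:x\mapsto\psi_x$ from
$\C\omega\oplus\kk_0$ to $\CC(\kh)$, where $\kk_0$ is a subspace of
$\kk$. Its \emph{gauge term} is the map $x\mapsto\Delta\psi_x$ on
$\kk_0$. A function $f\in L^2(\R_+;\kk)$ is \emph{admissible} if it
takes values in a closed subspace of $\kk_0$ on which $\psi$ is
bounded. In particular, $\kk_0$-valued step functions are admissible.
\end{defn}

Regard vectors in $\F$ as functions of finite sets
$\sigma=\{s_1<\cdots<s_r\}\subseteq\R_+$, with values in $\kk^{\ot r}$,
so that $\eps(f)(\sigma)=f(s_1)\ot\cdots\ot f(s_r)$. A strongly
measurable \emph{kernel} $Y(\sigma)\in\CC(\kk^{\ot r})$ defines an
element of $\CC(\F)$ with norm at most
$(\int\|Y(\sigma)\|^2\,\rd\sigma)^{1/2}$, provided this is finite. For
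$f$ admissible and $t\geq0$, let
\begin{equation}\label{eq:ab}
\alpha(s):=1_{[0,t[}(s)E^\omega\psi_{\wh{f(s)}}\qquad\text{and}\qquad
b(s):=1_{[0,t[}(s)\Delta\psi_{\wh{f(s)}}+\iota_{f(s)},
\end{equation}
and let $\Pi$ solve $\Pi(s,s')=1+\int_s^{s'}\Pi(s,v)\alpha(v)\,\rd v$ in
$\CC(\C)$. Define $k^\psi_t(\cdot)E_{\eps(f)}\in\CC(\F)$ by the kernel
\begin{equation}\label{eq:kernel}
\Pi(0,s_1)\bullet b(s_1)\bullet\Pi(s_1,s_2)\bullet\cdots\bullet
b(s_r)\bullet\Pi(s_r,\infty),
\end{equation}
whose $r$-particle part has squared norm at most
$e^{2\|\alpha\|_1}\|b\|_2^{2r}/r!$. Pairing \eqref{eq:kernel} with
$\eps(g)$ gives the Dyson series for the perturbation of $\alpha(s)$ by
$E^{g(s)}b(s)$. Hence $R_t:=E^{\eps(g)}k^\psi_t(\cdot)E_{\eps(f)}$ is
the unique continuous solution of
\[
R_t=e^{\ip gf}1+\int_0^tR_s\circ E^{\wh{g(s)}}\psi_{\wh{f(s)}}\,\rd s.
\]
This is the weak form of the quantum Langevin equation, so $k^\psi$ is
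the \emph{QS cocycle} generated by $\psi$. It agrees with the cocycle
of \cite{Bel10b} when $\psi_x=\psi(\cdot)E_x$ for a completely bounded
map $\psi$.

\section{Thermal walks}\label{sec:thermal}

\subsection{Comparing walks and cocycles}

\begin{prop}\label{prp:upper}
Let $\tau\leq1$ and $T>0$, let $f\in L^2(\R_+;\kk)$ take values in a
closed subspace $\kk_1$, and suppose $x\mapsto\phi_x$ and
$x\mapsto\psi_x$ have norm at most $R$ on $\C\omega\oplus\kk_1$. Then
\[
\sup_{t\leq T}\bigl\|(K^{\Phi,\tau}_t-k^\psi_t)(\cdot)E_{\eps(f)}\bigr\|
\leq C\eta,
\]
where $C$ depends only on $R$, $T$ and $\|f\|_2$, and
\[
\eta:=\Bigl(\int_0^T\|(\phi-\psi)_{\wh{f(s)}}\|^2\,\rd s\Bigr)^{1/2}
+\sqrt\tau+\|f-f_\tau\|_2+\sup_j\|1_{I_j}f\|_2.
\]
\end{prop}
\begin{proof}
The value of $C$ may change from line to line. Let $t\in I_m$, and
define $\alpha_\tau$ and $b_\tau$ by \eqref{eq:ab}, with $(\psi,f,t)$
replaced by $(\phi,f_\tau,m\tau)$. The $L^1$ norms of $\alpha$ and
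$\alpha_\tau$ and the $L^2$ norms of $b$ and $b_\tau$ are at most $C$.
By linearity of $\phi_x$ and $\psi_x$ in $x$,
\[
\|\alpha-\alpha_\tau\|_1+\|b-b_\tau\|_2
+\sup_j\bigl(\|1_{I_j}\alpha\|_1+\|1_{I_j}b\|_2\bigr)\leq C\eta.
\]
Let $\Pi_\tau(s,s')$ be the ordered product of the factors
$1+\int_{I_j}\alpha_\tau$ over the cells $I_j\subseteq[s,s']$. By
\eqref{eq:step}, the kernel of $K^{\Phi,\tau}_t(\cdot)E_{\eps(f)}$
vanishes if two points of $\sigma$ lie in the same cell. Otherwise it
is given, almost everywhere, by \eqref{eq:kernel} with $\Pi_\tau$ and
$b_\tau$ in place of $\Pi$ and $b$.

The factor for $I_j$ differs from $\Pi(j\tau,(j+1)\tau)$ by at most
$\|1_{I_j}(\alpha-\alpha_\tau)\|_1+C\|1_{I_j}\alpha\|_1^2$, and $\Pi$ is
within $C\eta$ of $1$ on any part of a cell. Telescoping gives
$\|\Pi_\tau(s,s')-\Pi(s,s')\|\leq C\eta$ for all $s\leq s'\leq\infty$.
This deals with the vacuum component.

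Now let $r\geq1$. On the set where the $r$ points lie in distinct
cells, replace the $2r+1$ factors of \eqref{eq:kernel} one at a time.
The difference of the kernels there has $L^2$ norm at most
$(2r+1)C^r\eta/\sqrt{(r-1)!}$. On the complementary set, which is empty
if $r=1$, the squared $L^2$ norm of \eqref{eq:kernel} is at most
\[
\frac{C^r}{(r-2)!}\sum_j\|1_{I_j}b\|_2^4\leq\frac{C^r\eta^2}{(r-2)!}.
\]
Summing over $r$ completes the proof.
\end{proof}

The next result goes in the opposite direction, and assumes nothing
about the limit.

\begin{lem}\label{lem:converse}
Let $c\in\kk$ and $T>0$. If $Y^n_t:=K^n_t(\cdot)E_{\eps(c^T)}$
converges in $\CC(\F)$, uniformly for $t\in[0,T]$, then
$\phi^n_{\wh c}$ converges in $\CC(\kh)$.
\end{lem}
\begin{proof}
Let $\alpha_n:=E^\omega\phi^n_{\wh c}$ and
$b_n:=\Delta\phi^n_{\wh c}+\iota_c$. The vacuum component of $Y^n_t$ is
$Q^n_t:=(1+\tau_n\alpha_n)^{\lfloor t/\tau_n\rfloor}$. Let
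$Z^n_t:=\int_0^tY^n_t(\{s\})\,\rd s$; this is the image of $Y^n_t$
under an operator in $B(\F;\kk)$ which has norm $\sqrt t$ and depends
norm continuously on $t$. If $t\in\tau_n\Z_+\cap[0,T]$ then, by
\eqref{eq:step},
\begin{equation}\label{eq:invert}
\alpha_n\int_0^tQ^n_s\,\rd s=Q^n_t-1\qquad\text{and}\qquad
\int_0^tQ^n_s\bullet b_n\bullet Q^n_{t-s}\,\rd s=Z^n_t.
\end{equation}

Since $Q^n_s=1$ for $s<\tau_n$, the uniform limit of $Q^n$ is
continuous at $0$. Thus there is $t_0\in\,]0,T]$ such that
$\|Q^n_s-1\|\leq1/4$ for $s\leq t_0$ and all large $n$. Let $t_n$ be the
largest point of $\tau_n\Z_+$ strictly below $t_0$. The operators
\[
M_n:=\frac1{t_n}\int_0^{t_n}Q^n_s\,\rd s\qquad\text{and}\qquad
\mathcal A_n:b\mapsto\frac1{t_n}\int_0^{t_n}
Q^n_s\bullet b\bullet Q^n_{t_n-s}\,\rd s,
\]
on $\V$ and $\CC(\kk)$ respectively, are within $9/16$ of the identity,
so have uniformly bounded inverses.

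A uniform limit of step functions has one-sided limits everywhere and
at most countably many discontinuities. Hence $Y^n_{t_n}$ converges
and, by dominated convergence, $M_n$ and $\mathcal A_n$ converge in
norm. By \eqref{eq:invert}, both
$\alpha_n=t_n^{-1}(Q^n_{t_n}-1)M_n^{-1}$ and
$b_n=t_n^{-1}\mathcal A_n^{-1}Z^n_{t_n}$ converge.
\end{proof}

\subsection{The convergence theorem}

\begin{notn}
Henceforth $\N\subseteq B(\kh)$ is a von~Neumann algebra with cyclic
vector $\omega$, and $\rho:=\ip\omega{\cdot\,\omega}$. A walk generator
is \emph{$\N$-valued} if its range commutes with $I\ot\N'$. The GNS
construction puts any normal state on any particle algebra in this
form. In particular, this covers the GNS generators of
\cite{Bel10b,Bel14}.

Let $p\in\N$ be the support of $\rho$, that is, the projection onto the
closure of $\N'\omega$, and let $q:=I-p$. Thus $\rho$ is faithful if
and only if $q=0$. Let
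\[
\kk_0:=(\N'\omega\cap\kk)+q\kh,
\]
which is a dense subspace of $\kk$.
\end{notn}

\begin{thm}\label{thm:main}
For $\N$-valued walk generators $\Phi_n$, the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] For each $c\in q\kh$ there is $T>0$ such that
$K^n_t(\cdot)E_{\eps(c^T)}$ converges in $\CC(\F)$, uniformly for
$t\in[0,T]$.
\item[\textup{(ii)}] The sequence $(\phi^n_x)$ converges in $\CC(\kh)$
for $x=\omega$ and for all $x\in q\kh$.
\item[\textup{(iii)}] There is a cocycle generator $\psi$ on
$\C\omega\oplus\kk_0$ such that
\begin{equation}\label{eq:conv}
e_n(f,T):=\sup_{t\leq T}\bigl\|(K^n_t-k^\psi_t)(\cdot)E_{\eps(f)}\bigr\|\to0
\end{equation}
for all $T>0$ and all $\kk_0$-valued step functions $f$.
\end{itemize}
In this case $\psi_x=\lim_n\phi^n_x$ and the following hold.
\begin{itemize}
\item[\textup{(a)}] \textup{(Thermalisation.)} Let $y\in\N'$. If
$y\omega\in\kk$ then
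$\psi_{y\omega}=E_\omega E^{y^*\omega}\psi_\omega$, and if $x\in q\kh$
then $\Delta\psi_x=q\psi_x$ and $\Delta\psi_{yx}=y\Delta\psi_x$. In
particular, the gauge term is supported by $q$ on both sides, and
vanishes if $\rho$ is faithful.
\item[\textup{(b)}] The walks converge, as in \eqref{eq:conv}, for every
$f\in L^2(\R_+;\kk)$ if and only if $\sup_n\|\phi^n_x\|<\infty$ for each
$x\in\kk$. Then $\psi$ extends to a bounded map on $\kh$, which
generates the limit.
\item[\textup{(c)}] \textup{(Exact order.)} If $T>0$ and $c\in\kk_0$ is
such that $\Delta\psi_{\wh c}\neq0$ then there is $C>0$ such that, for
all large $n$,
\[
C^{-1}e_n(c^T,T)\leq\|\phi^n_{\wh c}-\psi_{\wh c}\|+\sqrt{\tau_n}
\leq C\,e_n(c^T,T).
\]
\end{itemize}
\end{thm}
\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by
Lemma~\ref{lem:converse}. Assume (ii). If $y\in\N'$ and
$y\omega\in\kk$ then, as $\Phi_n'(a)$ commutes with $y$,
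\[
\Phi_n'(\cdot)E_{y\omega}=y\,\Phi_n'(\cdot)E_\omega
=y\bigl(\tau_nE_\omega E^\omega\phi^n_\omega
+\sqrt{\tau_n}\,\Delta\phi^n_\omega\bigr).
\]
Since $\ip\omega{y\omega}=0$, applying $\Xi_{\tau_n}$ gives
\[
\phi^n_{y\omega}=E_\omega E^{y^*\omega}\phi^n_\omega+O(\sqrt{\tau_n}).
\]
Hence $\psi_x:=\lim_n\phi^n_x$ exists for all
$x\in\C\omega\oplus\kk_0$, and the first identity in (a) holds. A step
function takes values in a finite-dimensional space, so (iii) follows
from Proposition~\ref{prp:upper}. The generator is determined by the
cocycle, on differentiating its matrix elements at $t=0$.

If $x\in q\kh$ and $y\in\N'$ then $yx\in q\kh$ and
$\Phi_n'(\cdot)E_x=\Xi_{\tau_n}^{-1}\phi^n_x\to\Delta\psi_x$. Therefore
$\Delta\psi_{yx}=y\Delta\psi_x$. Consequently
$E^{y^*\omega}\Delta\psi_x=E^\omega\Delta\psi_{yx}=0$, so
$p\Delta\psi_x=0$. This proves (a).

Necessity in (b) follows from Lemma~\ref{lem:converse}. For
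sufficiency, the maps $x\mapsto\phi^n_x$ are uniformly bounded, by the
Banach--Steinhaus theorem. As they converge on a dense subspace, they
converge pointwise on $\kh$ to a bounded map. For any
$f\in L^2(\R_+;\kk)$, the quantity $\eta$ of
Proposition~\ref{prp:upper} then tends to zero, by dominated
convergence.

The first inequality in (c) is Proposition~\ref{prp:upper} with
$f=c^T$. For the second, write $e_n:=e_n(c^T,T)$,
$\alpha:=E^\omega\psi_{\wh c}$ and $b:=\Delta\psi_{\wh c}+\iota_c$. By
\eqref{eq:kernel}, the identities \eqref{eq:invert} hold also for the
cocycle, with $\alpha$, $b$ and $Q_s=e^{s\alpha}$. At time $t_n$ the
data in the two pairs of identities differ by $O(e_n)$, and the
inverses involved are uniformly bounded. Hence
$\|\phi^n_{\wh c}-\psi_{\wh c}\|=O(e_n)$. Finally, let $t=\tau_n/2$. On
$[0,t[$ the one-particle kernel of the walk is $\iota_c$, whereas that
of the cocycle is $b+O(\tau_n)$. Integrating the difference over
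$[0,t[$ shows that
$e_n\geq\sqrt t\,\bigl(\|\Delta\psi_{\wh c}\|-O(\tau_n)\bigr)$.
\end{proof}

\begin{cor}\label{cor:faithful}
If $\rho$ is faithful then the walks converge on the vacuum, uniformly
on some interval $[0,T]$, if and only if both sequences in
\eqref{eq:two} converge. In this case \eqref{eq:conv} holds, with a
gauge-free limit. It holds for every $f\in L^2(\R_+;\kk)$ if, further,
$\V=\V^*$ and the $\Phi_n$ are $*$-preserving and uniformly bounded,
for example completely positive contractions on an operator system.
\end{cor}
\begin{proof}
As $q=0$, condition (ii) concerns only $\phi^n_\omega$ and is
equivalent to the convergence of \eqref{eq:two}. In the last case,
$E^\omega\Phi_n'(a)=(\Phi_n'(a^*)E_\omega)^*$, so
$\|E^\omega\Phi_n'\|=O(\sqrt{\tau_n})$ and (b) applies.
\end{proof}

\begin{rem}
The proofs in \cite{Bel10b,Bel14} show that the completely bounded
hypotheses made there imply the convergence of $\phi^n$ in norm, and so
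imply (ii) and the condition in (b). Suppose now that $\N$ is the GNS
image of $B(\KK)$ with $\dim\KK<\infty$. Then $z\omega\mapsto zp$, for
$z\in\N$, is a linear isomorphism between finite-dimensional spaces. It
follows that (ii) is equivalent to the hypothesis of
\cite{Bel10b,Bel14} for the conditional expectation
$z\mapsto\rho(z)p$. In finite dimensions those conditions are therefore
necessary, and the resulting bounds on the number of noises hold for
every walk which converges in this sense. In infinite dimensions they
are not necessary (Example~\ref{eg:osc}).
\end{rem}

\begin{rem}
The term $\sqrt{\tau_n}$ in (c) cannot in general be removed by
interpolating in time. If $b\bullet b\neq0$ and $t$ is small and fixed
then the two-particle kernel of the cocycle is within
$\half\|b\bullet b\|$ of $b\bullet b$ on $[0,t[^2$. The kernel of every
walk vanishes on the pairs lying in a common cell, a set with measure
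of order $t\tau_n$, so the error at time $t$ is at least of order
$\sqrt{\tau_n}$.
\end{rem}

\begin{rem}
When $\dim\kk<\infty$, the theorem of \cite{Bel10b} also treats bounded
maps and pointwise convergence. In this case the proofs above work with
the operator norm in place of the completely bounded norm, because each
product used has its right-hand factor in $\CC(\HH)$ with
$\dim\HH\leq\dim\kh$, and costs at most a factor $(\dim\kh)^{1/2}$. If
$(\phi^n)$ is bounded then (i)--(iii) are also equivalent for pointwise
convergence on $\V$. For sufficiency, apply
Proposition~\ref{prp:upper} with $\psi=\phi^n$ and then dominated
convergence in \eqref{eq:kernel}. For necessity, expand $M_n^{-1}$ and
$\mathcal A_n^{-1}$ as Neumann series and take the limit term by term.
\end{rem}

\section{Unitary walks}\label{sec:unitary}

In this section $\h$ and $\kk$ are separable. A sequence of unitaries
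$U_n\in B(\h)\vt\N$ gives the walk generators
$\Phi_n:a\mapsto(a\ot I)U_n$ on $B(\h)$ and the contractions
$X^n_t:=K^n_t(I)$. We write $X^n\to X$ if $X^n_t\to X_t$ strongly,
locally uniformly in $t$.

\subsection{Thermal cocycles}

\begin{defn}
A \emph{unitary cocycle} is a strongly continuous family of unitaries
$(X_t)_{t\geq0}$ on $\h\ot\F$ such that $X_t$ acts trivially on the
Fock space over $[t,\infty[$ and $X_{s+t}=\sigma_s(X_t)X_s$, where
$\sigma_s$ is the shift. If $\dim\h<\infty$ then $X$ satisfies a
Hudson--Parthasarathy equation \cite{LiW00}, with bounded coefficient
\begin{equation}\label{eq:hp}
F=\begin{bmatrix}-\I H-\half L^*L&-L^*S\\L&S-I\end{bmatrix}.
\end{equation}
The unitary $S$ on $\h\ot\kk$, extended by the identity on
$\h\ot\omega$, is the \emph{scattering operator}.
\end{defn}

\begin{defn}
Let $W(f)\eps(g):=\exp(-\half\|f\|^2-\ip fg)\,\eps(f+g)$ be the Weyl
operators, and let $\mathcal Y$ be the real vector space of step
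functions with values in $\I\N'_\sa\omega\cap\kk$. An operator on
$\h\ot\F$ is \emph{thermal} if it commutes with $W(f)$ for all
$f\in\mathcal Y$. A cocycle $X$ is thermal if each $X_t$ is.
\end{defn}

The following duality, valid whenever $\omega$ is cyclic for $\N$, is
due to Rieffel and van~Daele \cite{RvD75}:
\begin{equation}\label{eq:dual}
\overline{\N_\sa\omega}=\{\xi\in\kh:\ip{y\omega}\xi\in\R
\text{ for all }y\in\N'_\sa\}.
\end{equation}
With Araki's duality theorem \cite{Ara63}, it shows that the thermal
operators form the algebra $B(\h)\vt\mathcal R$, where the quasifree
algebra $\mathcal R$ is generated by the Weyl operators of functions
with values in $\I\N_\sa\omega\cap\kk$. This description is not needed
in the proofs.

\begin{thm}\label{thm:class}
Fix step sizes $\tau_n\to0$ and let $(X_t)_{t\geq0}$ be any family of
unitaries on $\h\ot\F$.
\begin{itemize}
\item[\textup{(a)}] Suppose $\rho$ is faithful or $\dim\h=\infty$. There
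are unitaries $U_n\in B(\h)\vt\N$ such that $X^n\to X$ if and only if
$X$ is a thermal unitary cocycle.
\item[\textup{(b)}] Suppose $\dim\h<\infty$. There are such unitaries if
and only if $X$ is a thermal unitary cocycle whose scattering operator
lies in $B(\h)\vt\N$.
\end{itemize}
\end{thm}

The proof occupies the rest of this section. The first step is a form
of the quantum central limit theorem (compare \cite{GVV89}), and
applies to arbitrary mapping walks.

\begin{lem}\label{lem:weyl}
For each $f\in\mathcal Y$ there are contractions $W_\tau(f)$ which
commute with $K^{\Phi,\tau}_t(a)$, for every $\N$-valued $\Phi$, and
converge $*$-strongly to $W(f)$ as $\tau\to0$. Hence every weak limit
of a bounded sequence $K^n_{t_n}(a)$ is thermal.
\end{lem}
\begin{proof}
Write $f(s)=\I y(s)\omega$ for a step function $y$ with values in
$\N'_\sa$, let $y_j$ be its average over $I_j$, and let
$W_\tau(f):=D_\tau^*\bigl(\bigotimes_j\exp(\I\sqrt\tau y_j)\bigr)D_\tau$.
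The commutation is clear, since $D_\tau D_\tau^*=I$. For step functions
$g$ and $g'$, with subscripts denoting cell averages,
$\ip{\eps(g)}{W_\tau(f)\eps(g')}$ is the product of $O(1/\tau)$ factors
\[
1+\tau\bigl(\ip{g_j}{g_j'}+\ip{g_j}{f_j}-\ip{f_j}{g_j'}
-\half\|f_j\|^2\bigr)+O(\tau^{3/2}),
\]
so converges to $\ip{\eps(g)}{W(f)\eps(g')}$. Contractions which
converge weakly to a unitary converge $*$-strongly.
\end{proof}

\subsection{The generator of a cocycle}

Let $X$ be a unitary cocycle. The operators
$Q^{c,d}_t:=E^{\eps(c^t)}X_tE_{\eps(d^t)}$, for $c,d\in\kk$, form
$C_0$~semigroups on $\h$, and the matrix elements of $X_t$ between
exponential vectors of step functions are the corresponding ordered
products of these semigroups, up to a scalar factor \cite{LiW07}. Let
$G_d$ be the generator of $Q^{0,d}$. Part (c) below is essentially in
\cite{LiW07}; the equality (a) and the norm asymptotics (b) are what is
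needed in addition.

\begin{lem}\label{lem:struct}
For each $d\in\kk$ there is a linear map $b_d:\dom G_d\to\h\ot\kk$ such
that the following hold for all $u\in\dom G_d$ and $c\in\kk$.
\begin{itemize}
\item[\textup{(a)}] $\|b_du\|^2=\|d\|^2\|u\|^2-2\re\ip u{G_du}$.
\item[\textup{(b)}] As $t\to0$,
$X_tu\eps(d^t)=(u+tG_du+o(t))\Omega+b_du\ot1_{[0,t[}+r_t$, where
$r_t\perp\h\ot\Omega$ and $\|r_t\|=o(\sqrt t)$.
\item[\textup{(c)}] The generator of $Q^{c,d}$ is $G_d+E^cb_d$, and it
has the same cores as $G_d$.
\end{itemize}
\end{lem}
\begin{proof}
Write $Q:=Q^{0,d}$, and let $\gamma(u)$ be the right-hand side of (a).
The non-vacuum part of $X_tu\eps(d^t)$ has squared norm
\begin{equation}\label{eq:nonvac}
e^{t\|d\|^2}\|u\|^2-\|Q_tu\|^2=t\gamma(u)+o(t).
\end{equation}
Let $Z_tu\in\h\ot\kk$ be the integral over $[0,t[$ of its one-particle
component. The cocycle identity gives
$Z_{s+t}=Z_tQ_s+(Q_t\ot I)Z_s$, so
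\[
\mathcal Q_t:=\begin{bmatrix}Q_t&0\\Z_t&Q_t\ot I\end{bmatrix}
\]
is a $C_0$ semigroup on $\h\oplus(\h\ot\kk)$. By \eqref{eq:nonvac},
$\|Z_tu\|^2\leq t^2(\gamma(u)+o(1))$, so $t^{-1}(\mathcal Q_t-I)(u,0)$
is bounded as $t\to0$. On a Hilbert space this implies that $(u,0)$ is
in the domain of the generator \cite[Corollary~1.39]{Dav80}. Thus
$b_du:=\lim_{t\to0}t^{-1}Z_tu$ exists in norm, and
$\|b_du\|^2\leq\gamma(u)$. In particular, $s\mapsto(G_dQ_su,b_dQ_su)$
is continuous. Since
\[
\tau^{-1}(\mathcal Q_\tau-I)(Q_su,0)
=\tau^{-1}\int_0^\tau\mathcal Q_v(G_dQ_su,b_dQ_su)\,\rd v,
\]
it follows that $\tau^{-1}Z_\tau Q_su\to b_dQ_su$, locally uniformly
in~$s$.

Now let $\tau=t/m$ and decompose $D_\tau X_tu\eps(d^t)$ according to
the first site $j$ which is not in the state $\omega$. By the cocycle
identity and isometry,
\[
\|D_\tau X_tu\eps(d^t)\|^2\leq\|Q_tu\|^2+\sum_{j=0}^{m-1}
e^{(t-(j+1)\tau)\|d\|^2}\,\tau^{-1}\|Z_\tau Q_{j\tau}u\|^2.
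\]
Letting $m\to\infty$, we obtain
\[
e^{t\|d\|^2}\|u\|^2-\|Q_tu\|^2\leq
\int_0^te^{(t-s)\|d\|^2}\|b_dQ_su\|^2\,\rd s.
\]
Dividing by $t$ and letting $t\to0$ gives $\gamma(u)\leq\|b_du\|^2$,
which proves (a). The projection of $X_tu\eps(d^t)$ onto
$\h\ot\kk\ot1_{[0,t[}$ is $t^{-1}Z_tu\ot1_{[0,t[}$. By (a), this
accounts for all but $o(t)$ of \eqref{eq:nonvac}, which proves (b).

By (b), the generator of $Q^{c,d}$ extends $G_d+E^cb_d$. By (a),
$\|b_d(\lambda-G_d)^{-1}\|=O(\lambda^{-1/2})$ as $\lambda\to\infty$.
Hence $\lambda-G_d-E^cb_d$ is surjective for large $\lambda$, so the
extension is an equality, and the two graph norms are equivalent.
\end{proof}

\begin{notn}
Let $L_d:=b_d-E_d$ and $F_d:=E_\omega G_d+L_d$, with domain
$\dom G_d$. In the case \eqref{eq:hp}, $F_d=FE_{\wh d}$. The discrete
counterpart is
$F^n_d:=\Xi_{\tau_n}(U_n-I)\Xi_{\tau_n}E_{\wh d}$.
\end{notn}

\begin{lem}\label{lem:rel}
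Let $X$ be thermal, let $u_i\in\dom G_{d_i}$, and put $g_i:=G_{d_i}u_i$
and $\ell_i:=L_{d_i}u_i$. For all $i$, $j$ and all $y\in\N'_\sa$,
\begin{align}
\ip{u_i}{g_j}+\ip{g_i}{u_j}+\ip{\ell_i}{u_j\ot d_j}
+\ip{u_i\ot d_i}{\ell_j}+\ip{\ell_i}{\ell_j}&=0,\label{eq:iso}\\
\ip{\ell_i}{u_j\ot y\omega}+\ip{u_i\ot y\omega}{\ell_j}&=0.
\label{eq:sym}
\end{align}
\end{lem}
\begin{proof}
For \eqref{eq:iso}, insert Lemma~\ref{lem:struct}(b) into the identity
\[
\ip{X_tu_i\eps(d_i^t)}{X_tu_j\eps(d_j^t)}=\ip{u_i}{u_j}e^{t\ip{d_i}{d_j}}
\]
and compare the coefficients of $t$.

For \eqref{eq:sym}, we may assume that $c:=\I y\omega\in\kk$. Suppose
$\zeta=(v+o(1))\Omega+\beta\ot1_{[0,t[}+r_t$, with $r_t$ as in
Lemma~\ref{lem:struct}(b), and let $\zeta'$ have the same form. The
vectors $(W(c^t)^{\pm1}-I)\Omega$ are $O(\sqrt t)$, and
$(W(c^t)^{\pm1}-I)\beta\ot1_{[0,t[}$ are $o(\sqrt t)$. Hence
\[
\ip\zeta{(W(c^t)-I)\zeta'}=t\bigl(\ip\beta{v'\ot c}-\ip{v\ot c}{\beta'}
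-\half\|c\|^2\ip v{v'}\bigr)+o(t).
\]
Apply this to the vectors $u_i\eps(d_i^t)$ and $u_j\eps(d_j^t)$, and to
their images under $X_t$. The left-hand sides agree, because $X_t$ is
unitary and thermal. Therefore
$\ip{\ell_i}{u_j\ot c}=\ip{u_i\ot c}{\ell_j}$, which is \eqref{eq:sym}.
\end{proof}

\subsection{A criterion for strong convergence}

We use the following discrete Trotter--Kato theorem
\cite[Theorem~1.6.5]{EtK86}, which is stated there for contractions and
extends by rescaling. Suppose $\|T_n\|\leq1+C\tau_n$, and let $Q$ be a
$C_0$ semigroup with generator $G$ and $\|Q_t\|\leq e^{Ct}$. Then
$T_n^{\lfloor t/\tau_n\rfloor}\to Q_t$ strongly, locally uniformly in
$t$, if and only if for each $u$ in some (equivalently, every) core for
$G$ there are $u_n\to u$ with $\tau_n^{-1}(T_n-I)u_n\to Gu$.

\begin{prop}\label{prp:crit}
Let $X$ be a thermal unitary cocycle and let $\mathcal D$ be a dense
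subset of $q\kh$ which contains $0$. Then $X^n\to X$ if and only if,
for each $d\in\mathcal D$ and each $u$ in a core for $G_d$,
\begin{equation}\label{eq:graph}
\text{there are }u_n\to u\text{ such that }F^n_du_n\to F_du.
\end{equation}
In this case \eqref{eq:graph} holds for all $d\in\kk$ and
$u\in\dom G_d$.
\end{prop}

Thus only $d=0$ need be checked when $\rho$ is faithful.

\begin{proof}
Let $\alpha_n:=E^\omega F^n_d$ and $b_n:=\Delta F^n_d+E_d$, and note that
\[
T^{c,d}_n:=E^{\omega+\sqrt{\tau_n}c}\,U_nE_{\omega+\sqrt{\tau_n}d}
=I+\tau_n(\alpha_n+E^cb_n)
\]
has norm at most $1+\half\tau_n(\|c\|^2+\|d\|^2)$.

Suppose \eqref{eq:graph} holds. By Lemma~\ref{lem:struct}(c),
$(T_n^{c,d})^{\lfloor t/\tau_n\rfloor}\to Q^{c,d}_t$ strongly and
locally uniformly, for all $c\in\kk$ and $d\in\mathcal D$. Let
$t_n\to t$, and let $g$ and $g'$ be step functions with values in $\kk$
and $\mathcal D$ respectively. Up to a convergent scalar factor,
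$E^{\eps(g)}X^n_{t_n}E_{\eps(g')}$ is a product of such powers and of
boundedly many factors from cells containing a jump. The latter equal
$T_n^{0,0}+O(\sqrt{\tau_n})$, so tend strongly to $I$. Hence
$X^n_{t_n}\xi\to X_t\xi$ weakly for $\xi=u\eps(g')$, and so in norm,
since $X_t$ is isometric.

By Lemma~\ref{lem:weyl}, and because $X$ is thermal, the same is true
for $\xi=uW(f)\eps(g')$ with $f\in\mathcal Y$. These vectors are total.
Indeed, the functions $f+g'$ are dense in a real subspace of
$L^2(\R_+;\kk)$ which has dense complex span, and the exponential
vectors of such a subspace are total, by analyticity. As $X$ is
strongly continuous, $X^n\to X$.

Conversely, suppose $X^n\to X$, and let $d\in\kk$ and $u\in\dom G_d$.
Since $X$ is unitary, the adjoints converge as well, so the powers of
$T_n^{c,d}$ converge $*$-strongly to $Q^{c,d}$, locally uniformly.
Taking $c=0$, we obtain $u_n\to u$ with $\alpha_nu_n\to G_du$.
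Unitarity of $U_n$ gives
\[
\|u_n+\tau_n\alpha_nu_n\|^2+\tau_n\|b_nu_n\|^2
=(1+\tau_n\|d\|^2)\|u_n\|^2,
\]
so $\|b_nu_n\|\to\|b_du\|$, by Lemma~\ref{lem:struct}(a). Let $z$ be a
weak subsequential limit of $(b_nu_n)$. Passing to the weak limit in
the identity
\[
\bigl((T^{c,d}_n)^m-I\bigr)u_n
=\tau_n\sum_{j<m}(T_n^{c,d})^j(\alpha_n+E^cb_n)u_n,
\qquad m=\lfloor t/\tau_n\rfloor,
\]
shows that $Q^{c,d}_tu-u=\int_0^tQ^{c,d}_s(G_du+E^cz)\,\rd s$ for all
$c$ and $t$. Hence $z=b_du$, by Lemma~\ref{lem:struct}(c), and
$b_nu_n\to b_du$ in norm.
\end{proof}

\subsection{Construction of the walks}

The next lemma shows that any finite part of the generator of a thermal
cocycle is close to that of a bounded, gauge-free interaction with the
particles.

\begin{lem}\label{lem:approx}
Let $u_i$, $d_i$, $g_i$ and $\ell_i$ be as in Lemma~\ref{lem:rel}, for
$i=1,\ldots,r$. Suppose that $\dim\h=\infty$ or that the $u_i$ are
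linearly independent, and let $\epsilon>0$. There are vectors
$v_i\in\h$ and self-adjoint operators $H\in B(\h)$ and
$A\in B(\h)\odot\N$, with $E^\omega AE_\omega=0$, such that
$L:=-\I AE_\omega$ satisfies
\[
\|v_i-u_i\|<\epsilon,\quad\|Lv_i-\ell_i\|<\epsilon,\quad
\bigl\|(-\I H-\half L^*L)v_i-L^*(v_i\ot d_i)-g_i\bigr\|<\epsilon.
\]
If the $u_i$ are linearly independent then one may take $v_i=u_i$.
\end{lem}
\begin{proof}
Let $e$ be a finite-rank projection whose range contains every $u_i$
and $g_i$, and let $\ell_i':=(e\ot I)\ell_i$. If the $u_i$ are
independent, let $v_i:=u_i$. Otherwise, let
$v_i:=u_i+\half\epsilon w_i$, where the $w_i$ are orthonormal and
orthogonal to $e\h$. In both cases the Gram matrix of $(v_i)$ is
invertible and does not depend on $e$. Let $(v^i)$ be the dual basis in
$\h_0:=\operatorname{span}\{v_i\}$, and let $e_0$ be the projection
onto $\h_0$.

Put $\xi_{ij}:=\I(\langle v_i|\ot I)\ell_j'
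=\I(\langle u_i|\ot I)\ell_j\in\kk$. By \eqref{eq:sym},
$\ip{y\omega}{\xi_{ij}}=\overline{\ip{y\omega}{\xi_{ji}}}$ for all
$y\in\N'_\sa$. Thus $\xi_{ij}+\xi_{ji}$ and $\I(\xi_{ij}-\xi_{ji})$ lie
in $\overline{\N_\sa\omega}$, by \eqref{eq:dual}. Hence there are
$z_{ij}=z_{ji}^*\in\N\cap\ker\rho$ with $z_{ij}\omega$ as close as
desired to $\xi_{ij}$. As $\omega$ is cyclic,
$\I((I-e_0)\ot I)\ell_j'$ may be approximated by a finite sum
$\sum_kx_{jk}\ot z'_{jk}\omega$, with $x_{jk}\perp\h_0$ and
$z'_{jk}\in\N\cap\ker\rho$. Let
\[
A:=\sum_{i,j}|v^i\rangle\langle v^j|\ot z_{ij}+B+B^*,\qquad
\text{where }B:=\sum_{j,k}|x_{jk}\rangle\langle v^j|\ot z'_{jk}.
\]
Then $E^\omega AE_\omega=0$ and, since $B^*(v_j\ot\omega)=0$, the
vector $Lv_j$ is as close as desired to $\ell_j'$.

Now let $h_i:=g_i+L^*(v_i\ot d_i)+\half L^*Lv_i$ and consider the
Hermitian matrix
\begin{align*}
\delta_{ij}&:=\ip{v_i}{h_j}+\ip{h_i}{v_j}\\
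&\phantom{:}=\ip{u_i}{g_j}+\ip{g_i}{u_j}+\ip{Lv_i}{v_j\ot d_j}
+\ip{v_i\ot d_i}{Lv_j}+\ip{Lv_i}{Lv_j}.
\end{align*}
Note that $\ip{\ell_i'}{v_j\ot d_j}=\ip{\ell_i}{u_j\ot d_j}$. By
\eqref{eq:iso}, choosing first $e$ large and then $Lv_j$ close to
$\ell_j'$ makes every $\delta_{ij}$ and $\|Lv_j-\ell_j\|$ as small as
desired, while the norms $\|v^i\|$ stay fixed.

The map $v_j\mapsto h_j-\half\sum_i\delta_{ij}v^i$ is skew-symmetric on
$\h_0$. If $J$ denotes its composition with $e_0$ then
$-\I H:=J-J^*(I-e_0)$ is a bounded skew-adjoint extension. The vector
in the third inequality equals $-\half\sum_k\delta_{ki}v^k$, so is
small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose $X^n\to X$. Then $X$ is thermal, by Lemma~\ref{lem:weyl}.
Replace the projection by which $X^n_t$ acts after time
$\tau_n\lfloor t/\tau_n\rfloor$ with the identity. Since
$D_{\tau_n}^*D_{\tau_n}\to I$, this does not change the limit, and the
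modified walks $\widetilde X^n$ are adapted and satisfy
\[
\widetilde X^n_{s+t}=\sigma_s(\widetilde X^n_t)\widetilde X^n_s
\qquad(s\in\tau_n\Z_+,\ t\geq0).
\]
As a locally uniform limit of step functions, $X$ is adapted and
strongly right continuous with left limits, and $X_0=I$. The map
$(s,Y)\mapsto\sigma_s(Y)$ is jointly strongly continuous on bounded
sets. Letting grid points tend to $s$ from above therefore gives
$X_{s+t}=\sigma_s(X_t)X_s$. Letting $v\to0$ in
$X_s=\sigma_{s-v}(X_v)X_{s-v}$ gives left continuity. Thus $X$ is a
unitary cocycle.

If $\dim\h<\infty$ then \eqref{eq:graph}, applied to a basis of $\h$,
shows that $F^n_d\to FE_{\wh d}$ for all $d\in\kk$. Hence $U_n\to S$
strongly, and $S\in B(\h)\vt\N$.

Conversely, let $X$ be a thermal unitary cocycle. Suppose $A$, $H$ and
$L$ are as in Lemma~\ref{lem:approx}, and $S\in B(\h)\vt\N$ is a unitary
with $SE_\omega=E_\omega$. Let
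$U(\tau):=\exp\bigl(-\I(\sqrt\tau A+\tau H)\bigr)S$. Expanding the
exponential shows that
\begin{equation}\label{eq:expand}
\Xi_\tau(U(\tau)-I)\Xi_\tau\to
\begin{bmatrix}-\I H-\half L^*L&-L^*S\\L&S-I\end{bmatrix}
\qquad\text{in norm as }\tau\to0.
\end{equation}

Suppose $\dim\h=\infty$. Take a countable dense set
$\mathcal D\subseteq q\kh$ containing $0$ and, for each
$d\in\mathcal D$, a countable subset of $\dom G_d$ which is dense for
the graph norm. List the resulting pairs as $(u_i,d_i)_{i\geq1}$. Apply
Lemma~\ref{lem:approx} to the first $r$ pairs, with $\epsilon=1/r$, and
take $S=I$. This gives unitaries $U_r(\tau)$ and vectors $v^{(r)}_i$
with $\|v^{(r)}_i-u_i\|<1/r$ and, by \eqref{eq:expand},
\[
\bigl\|\Xi_\tau(U_r(\tau)-I)\Xi_\tau\bigl(v^{(r)}_i\ot\wh{d_i}\bigr)
-F_{d_i}u_i\bigr\|<3/r\qquad(i\leq r)
\]
for all sufficiently small $\tau$, depending on $r$. Let
$U_n:=U_{r_n}(\tau_n)$, where $r_n\to\infty$ sufficiently slowly. Then
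\eqref{eq:graph} holds for every pair, and so for the linear spans,
which are cores. Thus $X^n\to X$, by Proposition~\ref{prp:crit}.

If $\dim\h<\infty$, apply Lemma~\ref{lem:approx} to a basis of $\h$,
with every $d_i=0$ and $\epsilon=1/r$. This gives operators $A_r$ and
$H_r$ for which the first column of the matrix in \eqref{eq:expand}
converges to $F_0$ as $r\to\infty$. If $\rho$ is faithful then
$\mathcal D=\{0\}$, and we take $S=I$ and choose $r_n$ as before. In
case (b), take $S$ to be the scattering operator of $X$. The whole
matrix in \eqref{eq:expand} then converges to the coefficient
\eqref{eq:hp} of $X$, and the same argument applies.
\end{proof}

\section{Examples}\label{sec:egs}

\subsection{Interactions with finite variance}

Let $\rho$ be faithful and let $\V=\M$ be a von~Neumann algebra. Let
$H\in\M$ be self-adjoint, let $A$ be a self-adjoint operator affiliated
with $\M\vt\N$, and put
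$U(\tau):=\exp\bigl(-\I(\sqrt\tau A+\tau H)\bigr)$. Consider the
Hudson--Parthasarathy and Evans--Hudson walk generators
\begin{equation}\label{eq:walks}
a\mapsto(a\ot I)U(\tau_n)\qquad\text{and}\qquad
a\mapsto U(\tau_n)^*(a\ot I)U(\tau_n).
\end{equation}

\begin{prop}\label{prp:var}
Suppose $\h\ot\omega\subseteq\dom A$ and $L:=-\I AE_\omega$ is a finite
sum $\sum_iE_{\xi_i}T_i$, with $\xi_i\in\kk$ and $T_i\in\M$. Let
$G:=-\I H-\half L^*L$. Both walks in \eqref{eq:walks} satisfy
\eqref{eq:conv} for every $f\in L^2(\R_+;\kk)$, with $\psi_\omega(a)$
equal to
\[
E_\omega aG+(a\ot I)L\quad\text{and}\quad
E_\omega\bigl(G^*a+aG+L^*(a\ot I)L\bigr)+(a\ot I)L-La,
\]
respectively. Conversely, if the first walk converges then
$\h\ot\omega\subseteq\dom A$ and $E^\omega AE_\omega=0$. When
$\dim\h<\infty$, the first walk therefore converges if and only if $A$
has mean zero and finite variance in this sense.
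\end{prop}
\begin{proof}
Let $B_\tau:=A+\sqrt\tau H$, so that $B_\tau E_\omega\to\I L$. Let
$\chi$ be a bounded Borel function with $|\chi(s)|\leq C|s|$. Then
$\|\chi(\sqrt\tau B_\tau)E_\omega\|=O(\sqrt\tau)$. Since
$\chi(\sqrt\tau B_\tau)$ commutes with $\N'$ and $\N'\omega$ is dense,
\begin{equation}\label{eq:chi}
\|\chi(\sqrt\tau B_\tau)E_x\|\to0\qquad\text{for all }x\in\kh,
\end{equation}
and so $\|\chi(\sqrt\tau B_\tau)B_\tau E_\omega\|\to0$. Write
\[
e^{-\I s}=1-\I s+s\chi_1(s)=1-\I s-\half s^2+s^2\chi_2(s),
\]
where $\chi_1$ and $\chi_2$ are functions of this type. It follows
that, in norm,
\[
\tau^{-1/2}(U(\tau)^{\pm1}-I)E_\omega\to\pm L\qquad\text{and}\qquad
\tau^{-1}E^\omega(U(\tau)-I)E_\omega\to G.
\]
Theorem~\ref{thm:main} and its part (b) now apply to the first walk.
For the second, with $U=U(\tau_n)$,
\[
\Phi_n'(a)=(U^*-I)(a\ot I)+(a\ot I)(U-I)+(U^*-I)(a\ot I)(U-I).
\]
The map $a\mapsto(U^*-I)(a\ot I)L=\sum_i(U^*-I)E_{\xi_i}aT_i$ tends to
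zero, by \eqref{eq:chi}, so Corollary~\ref{cor:faithful} applies.

Conversely, suppose the first walk converges. Since
$\|U(\tau)-e^{-\I\sqrt\tau A}\|=O(\tau)$, Theorem~\ref{thm:main} shows
that $\tau_n^{-1/2}(e^{-\I\sqrt{\tau_n}A}-I)E_\omega$ is bounded. The
spectral theorem and Fatou's lemma give
$\h\ot\omega\subseteq\dom A$. The sequence then converges strongly to
$-\I AE_\omega$, and its $\omega$ component is $O(\sqrt{\tau_n})$, so
$E^\omega AE_\omega=0$.
\end{proof}

\begin{exmp}\label{eg:osc}
Let each particle be a harmonic oscillator in a Gibbs state, with
annihilation operator $\mathsf a$, and let $A$ be the closure of
$T\ot\mathsf a^*+T^*\ot\mathsf a$, where $0\neq T\in\M$.
Proposition~\ref{prp:var} applies. For the first walk, however,
convergence of \eqref{eq:belton} with any $\delta$ would give
$\|U(\tau_n)-I\|=O(\sqrt{\tau_n})$, and so force $A$ to be bounded. This
model is thus not covered by \cite{Bel10b,Bel14}. Strong convergence of
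the unitaries, for particle operators which may be unbounded, is
treated in \cite[Theorem~2]{BvH08}. Here the convergence is in
completely bounded norm, and includes the flows.
\end{exmp}

\subsection{Scattering which appears only in the strong limit}

\begin{exmp}
Let $\N$ be the GNS image of $B(\KK)$, where $\KK$ is separable and the
state is neither pure nor faithful. Then there is a unitary $s$ on
$\kh$ which is the identity on $p\kh$ and does not belong to $\N$. Let
$X_t$ be the second quantisation of the operator on $L^2(\R_+;\kk)$
which applies $s$ on $[0,t[$ and the identity elsewhere. This is a
thermal unitary cocycle which acts trivially on $\h$.

By Theorem~\ref{thm:main}(a), $X$ is never a limit of $\N$-valued walks
in the sense of \eqref{eq:conv}. By Theorem~\ref{thm:class}, it is a
strong limit of unitary walks if and only if $\dim\h=\infty$. The
constraint on the scattering operator is therefore a feature of the
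norm topology, whereas commutation with the Weyl operators persists in
the strong topology. The extra dimensions used in
Lemma~\ref{lem:approx} play a part similar to that of the fast levels
in adiabatic elimination \cite{BvHS08}.
\end{exmp}

\end{document}
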